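\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fn}{{\mathfrak{n}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Semisimplicity of tensor products]{Tensor products of primitive and semisimple Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46H10, 46H15, 46M05, 47L25}
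\thanks{{\it Key words and phrases:} Banach algebra, Haagerup tensor product, Jacobson radical, primitive ideal, projective tensor product}

\begin{abstract}
The projective tensor product of two semisimple Banach algebras is semisimple whenever it maps injectively into the injective tensor product, and in particular whenever one factor has the approximation property. The same is true with ``primitive'' in place of ``semisimple''. This removes commutativity from a 1960 theorem of Tomiyama. More generally, we show that any two primitive ideals of the factors determine a primitive ideal of the product. The proof also covers the operator space projective norm and every tensor norm which preserves Banach algebras. For the Haagerup tensor product of operator algebras, no approximation hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a basic permanence question for Banach algebras: is the tensor product of two semisimple algebras again semisimple? The ideal theory of the projective tensor product $A\otimes_\gamma B$ goes back to Gelbaum \cite{Gel1} and Tomiyama \cite{Tom1}. For \textit{commutative} semisimple $A$ and $B$, Tomiyama proved that $A\otimes_\gamma B$ is semisimple exactly when its natural map into the injective tensor product $A\otimes_\eps B$ is one-to-one. This is a condition on the underlying Banach spaces, and it holds if either of them has the approximation property. Noncommutative factors were subsequently considered in \cite{Gel2, Gel3, Lau1, Lau2, Leb, Tom2}. The main results of that period still ask for one commutative factor; see the introduction of \cite{GJ}, where the case of two $\mathrm{C}^*$-algebras is treated. To our knowledge the question has remained open for general Banach algebras, even when both factors have a Schauder basis.

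The difficulty lies in the completion. In an irreducible representation, Jacobson's density theorem cuts a finite sum $\sum a_i\otimes b_i$ down to an elementary tensor. It gives no control of norms, so it does not apply to an infinite sum. For $\mathrm{C}^*$-algebras this control comes from Kadison's transitivity theorem, and in the commutative case it is not needed.

Our main result answers the question affirmatively. In Theorem~\ref{main} we show that if $P\subseteq A$ and $Q\subseteq B$ are primitive ideals, then the kernel of the natural map $A\otimes_\gamma B\to (A/P)\otimes_\eps(B/Q)$ is a primitive ideal of $A\otimes_\gamma B$. Consequently Tomiyama's condition guarantees that semisimplicity and primitivity pass to the product (Corollary~\ref{permanence}). The theorem is proved for a class of cross norms which we call admissible. It contains the Haagerup norm, the operator space projective norm and the algebra tensor norms studied by Carne \cite{Car}.

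The proof avoids the density theorem. We choose a long word whose norm in a given module is almost as large as possible, and we vary its letters one at a time. Each position then gives a functional that vanishes on the annihilator of the module. Grading the words by the number of occurrences of one distinguished element shows that many of these functionals are not small. Cauchy's estimate shows that most of them are close to product functionals. Extremal products are familiar from the joint spectral radius of Rota and Strang \cite{RS}. The principle that one system cannot be strongly correlated with each of many others is the one behind quantum de Finetti theorems such as St{\o}rmer's \cite{Sto}. We use no result from either source.

The final section treats non-unital algebras and gives applications, including the semisimplicity of the generalized group algebras $L^1(G,A)$ for semisimple $A$. It also shows that Tomiyama's condition cannot be omitted, although for noncommutative algebras it is no longer necessary.

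\section{Preliminaries}

All algebras are complex, and the identity of a unital Banach algebra has norm one. Our references are \cite{Pal} for Banach algebras, \cite{Ryan} for tensor norms and \cite{ER} for operator spaces.

Let $A$ be a unital Banach algebra and let $\fm\subseteq A$ be a maximal left ideal. The annihilator
\[
P=\{x\in A\mid xA\subseteq\fm\}
\]
of the module $A/\fm$ is the largest two-sided ideal contained in $\fm$. Ideals of this form are called \textit{primitive}, and their intersection is the Jacobson radical $\Rad A$. We will use the implication
\begin{equation}\label{trans}
x\notin P\ \Longrightarrow\ 1-axa'\in\fm\ \text{ for some } a,a'\in A.
\end{equation}
To see it, choose $a'$ with $xa'\notin\fm$ and note that $Axa'+\fm=A$.

We write $A\odot B$ for the algebraic tensor product, and $\eps$ and $\gamma$ for its injective and projective norms. If $\alpha$ is a norm on $A\odot B$ with $\eps\le\alpha\le\gamma$, then $A\otimes_\alpha B$ denotes the completion. For $\phi\in A^*$ and $\psi\in B^*$, the \textit{product functional} $\phi\otimes\psi$ and the \textit{slice maps}
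\[
R_\phi(a\otimes b)=\phi(a)b,\qquad L_\psi(a\otimes b)=\psi(b)a
\]
extend continuously to $A\otimes_\alpha B$, and $\phi\otimes\psi=\psi\circ R_\phi=\phi\circ L_\psi$. Given closed subspaces $X\subseteq A$ and $Y\subseteq B$, put
\[
\K(X,Y)=\{u\in A\otimes_\alpha B\mid (\phi\otimes\psi)(u)=0\text{ for all }\phi\in X^\perp,\ \psi\in Y^\perp\}.
\]
This is the kernel of the natural map into $(A/X)\otimes_\eps(B/Y)$. We say that $\alpha$ is \textit{faithful} if $\K(0,0)=\{0\}$.

Suppose that $\alpha$ is submultiplicative. The identity
\[
(\phi\otimes\psi)\big((a\otimes b)u\big)=\big(\phi(a\,\cdot)\otimes\psi(b\,\cdot)\big)(u)
\]
shows that $\K(X,Y)$ is a closed left ideal when $X$ and $Y$ are closed left ideals. The same holds for right ideals, and hence for two-sided ones.

We will need to multiply the two legs of a tensor in different orders. For a permutation $\sigma\in S_n$, let $[\,\cdot\,,\dots,\cdot\,]_\sigma$ be the $n$-linear map on $A\odot B$ determined by
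\[
[a_1\otimes b_1,\dots,a_n\otimes b_n]_\sigma=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)}\otimes b_1b_2\cdots b_n.
\]

\begin{definition}\label{admissible}
Let $A$ and $B$ be unital Banach algebras. A norm $\alpha$ on $A\odot B$ is \textit{admissible} if
\begin{itemize}
\item[(i)] $\eps\le\alpha\le\gamma$, and
\item[(ii)] $\alpha([u_1,\dots,u_n]_\sigma)\le\alpha(u_1)\cdots\alpha(u_n)$ for all $n$, all $\sigma\in S_n$ and all $u_1,\dots,u_n\in A\odot B$.
\end{itemize}
\end{definition}

Taking $\sigma$ to be the identity, we see that $A\otimes_\alpha B$ is then a unital Banach algebra.

\begin{example}\label{standard}
The following norms are admissible. In each case condition (i) is well known, and we verify (ii). Let $m_\sigma$ denote the linear map $a_1\otimes\dots\otimes a_n\mapsto a_{\sigma(1)}\cdots a_{\sigma(n)}$.

(a) \textit{The projective norm.} More generally, let $\alpha$ be any tensor norm with $\eps\le\alpha\le\gamma$ which is defined on all pairs of Banach spaces, satisfies $\|S\otimes T\|\le\|S\|\|T\|$ for bounded operators, and is submultiplicative on every pair of Banach algebras. Let $A_n$ be the $n$-fold projective tensor power of $A$, and let $j_k:A\to A_n$ be the unital embedding into the $k$-th factor. Then
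\[
[u_1,\dots,u_n]_\sigma=(m_\sigma\otimes\id)\big((j_1\otimes\id)(u_1)\cdots(j_n\otimes\id)(u_n)\big).
\]
The maps $j_k$ and $m_\sigma:A_n\to A$ are contractions, and $\alpha$ is submultiplicative on $A_n\odot B$. This gives (ii).

(b) \textit{The operator space projective norm}, when $A$ and $B$ are completely contractive Banach algebras. This tensor product, written $\widehat\otimes$, is commutative and associative. Hence $(A\widehat\otimes B)^{\widehat\otimes n}$ is completely isometric to $A^{\widehat\otimes n}\widehat\otimes B^{\widehat\otimes n}$. Apply the complete contraction $m_\sigma\otimes m_{\id}$ to $u_1\otimes\dots\otimes u_n$.

(c) \textit{The Haagerup norm}, when $A$ and $B$ are operator algebras. It is given by
\[
\|u\|_h=\inf\Big\{\Big\|\sum_i a_ia_i^*\Big\|^{1/2}\Big\|\sum_i b_i^*b_i\Big\|^{1/2}\ \Big|\ u=\sum_i a_i\otimes b_i\Big\}.
\]
For finite families of operators we have
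\[
\Big\|\sum_{i,j}(x_iy_j)(x_iy_j)^*\Big\|\le\Big\|\sum_i x_ix_i^*\Big\|\,\Big\|\sum_j y_jy_j^*\Big\|,
\]
and likewise with the adjoints on the left. Applying these two inequalities repeatedly, one in each leg, gives (ii).
\end{example}

\section{Constructing primitive ideals of a tensor product}

Throughout this section $A$ and $B$ are unital Banach algebras, $\alpha$ is an admissible norm and $C=A\otimes_\alpha B$.

Our first goal is to find a product functional that vanishes on the annihilator of a module. Until the end of the proof of Theorem~\ref{functional}, we fix a unital contractive Banach left $C$-module $Z$, a unit vector $z\in Z$ and an element $d\in B$ with
\[
(1\otimes d)z=z.
\]
Let $J=\{u\in C\mid uZ=0\}$. Put $c=\|d\|$ and $\kappa=36c^2+2$, and note that $c\ge1$.

For the next three lemmas we also fix an integer $n\ge8$, a finite dimensional subspace $F\subseteq B$, and a Hilbert space norm $|\cdot|$ on $F$ which dominates the norm of $B$. For $r>0$ let $\D(r)\subseteq A\odot B$ consist of all elements
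\[
1\otimes(\lambda d+\xi)+w,
\]
where $\lambda\in\bbC$, $\xi\in F$ and $w\in A\odot B$ satisfy $|\lambda|\le r$, $|\xi|\le1$ and $\alpha(w)\le1$. In particular $\D(r)$ contains the unit ball of $(A\odot B,\alpha)$. Define
\[
M(r)=\sup\big\{\|[y_1,\dots,y_n]_\sigma z\|\ \big|\ y_1,\dots,y_n\in\D(r),\ \sigma\in S_n\big\}.
\]
The choice $y_l=1\otimes rd$ and admissibility give
\begin{equation}\label{growth}
r^n\le M(r)\le(rc+2)^n.
\end{equation}
Hence the number
\[
S=\sup\big\{r^{-n/2}M(r)\ \big|\ (2c)^{-1}\le r\le36c\big\}
\]
is finite, and $S\ge(36c)^{n/2}$.

Choose $r\in[(2c)^{-1},36c]$, a permutation $\sigma$, elements
\[
y_l=1\otimes(\lambda_ld+\xi_l)+w_l\in\D(r),\qquad l=1,\dots,n,
\]
with $|\lambda_l|\le r$, $|\xi_l|\le1$ and $\alpha(w_l)\le1$, and a functional $f\in Z^*$ of norm one, so that $f([y_1,\dots,y_n]_\sigma z)$ is real and
\begin{equation}\label{extremal}
f([y_1,\dots,y_n]_\sigma z)\ge(1-n^{-3})W,\qquad\text{where } W=Sr^{n/2}.
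\end{equation}
Note that $M(r)\le W$. Furthermore $r>1/c$. Indeed, otherwise (\ref{growth}) would give
\[
r^{-n/2}M(r)\le(2c)^{n/2}3^n=(18c)^{n/2}\le2^{-n/2}S,
\]
contrary to (\ref{extremal}). It now follows from the definition of $S$ that
\begin{equation}\label{decay}
M(tr)\le t^{n/2}W,\qquad 1/2\le t\le1.
\end{equation}

Let $\sigma_l$ be the permutation obtained from the list $\sigma(1),\dots,\sigma(n)$ by moving the entry $l$ to the end. For $v\in A\odot B$ define
\[
\beta_l(v)=W^{-1}f\big([y_1,\dots,y_{l-1},v,y_{l+1},\dots,y_n]_{\sigma_l}z\big).
\]
On elementary tensors this reads
\begin{equation}\label{beta}
\beta_l(a\otimes b)=W^{-1}f\big([y_1,\dots,y_{l-1},1\otimes b,y_{l+1},\dots,y_n]_{\sigma}(a\otimes1)z\big).
\end{equation}
Thus $b$ occupies position $l$, while the position of $a$ is the same for every $l$.

\begin{lemma}\label{basic}
Each $\beta_l$ extends to a functional on $C$ such that
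\begin{itemize}
\item[(i)] $\|\beta_l\|\le1$,
\item[(ii)] $\beta_l(J)=\{0\}$, and
\item[(iii)] $\beta_l(a\otimes b)=0$ whenever $b\in B$ and $(a\otimes1)z=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v\in A\odot B$ and $\alpha(v)\le1$, then $v\in\D(r)$, and so $|\beta_l(v)|\le M(r)/W\le1$. This gives the extension and (i). Statement (iii) is immediate from (\ref{beta}).

For (ii), expand each $y_k$ with $k\ne l$ as a finite sum of elementary tensors. We obtain finitely many $p_j\in A$ and $q_j,q_j'\in B$ such that
\[
\beta_l(v)=W^{-1}\sum_j f\big((p_j\otimes q_j)\,v\,(1\otimes q_j')z\big),\qquad v\in A\odot B.
\]
By continuity this holds for all $v\in C$. Every summand vanishes if $v\in J$.
\end{proof}

The next lemma will keep these functionals away from zero as $n$ grows.

\begin{lemma}\label{large}
We have $\displaystyle\sum_{l=1}^n|\beta_l(1\otimes d)|\ge\frac{n}{144c}$.
\end{lemma}

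\begin{proof}
For $\zeta\in\bbC$ put $y_l(\zeta)=1\otimes(\zeta\lambda_ld+\xi_l)+w_l$ and
\[
h(\zeta)=W^{-1}f\big([y_1(\zeta),\dots,y_n(\zeta)]_\sigma z\big).
\]
This is a polynomial of degree at most $n$, and it is bounded by $1$ on the closed unit disc. Its coefficients therefore have modulus at most $1$, so $|h''|\le n^3$ on that disc.

Let $s=n^{-3}$. By (\ref{extremal}) we have $h(1)\ge1-s$. Since $y_l(1-s)\in\D((1-s)r)$, inequality (\ref{decay}) gives
\[
|h(1-s)|\le(1-s)^{n/2}\le e^{-ns/2}\le1-\frac{ns}{2}+\frac{n^2s^2}{8}.
\]
Taylor's formula now yields
\[
s\re h'(1)\ge h(1)-\re h(1-s)-\frac{n^3s^2}{2}\ge\frac{ns}{2}-s-n^3s^2=s\Big(\frac n2-2\Big).
\]
As $n\ge8$, we conclude that $|h'(1)|\ge n/4$. On the other hand, multilinearity and (\ref{beta}) show that $h'(1)=\sum_l\lambda_l\beta_l(1\otimes d)$. Since $|\lambda_l|\le36c$, the lemma follows.
\end{proof}

We now use the Hilbert space structure of $F$. It shows that for most $l$, the functional $\beta_l(a\otimes\cdot\,)$ is small in directions orthogonal to $\xi_l$.

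\begin{lemma}\label{small}
Let $a\in A$, and let $\eta_1,\dots,\eta_n\in F$ satisfy $|\eta_l|\le1$ and $\eta_l\perp\xi_l$. Then
\[
\sum_{l=1}^n|\beta_l(a\otimes\eta_l)|\le2\kappa\sqrt n\,\|a\|.
\]
\end{lemma}

\begin{proof}
We may assume that $\|a\|=1$. After multiplying the $\eta_l$ by unimodular scalars, we may also assume that $\beta_l(a\otimes\eta_l)\ge0$ for all $l$. Put $x_l(\zeta)=y_l+\zeta(1\otimes\eta_l)$ and
\[
g(\zeta)=W^{-1}f\big([x_1(\zeta),\dots,x_n(\zeta)]_\sigma(a\otimes1)z\big).
\]
By (\ref{beta}), the sum that we wish to estimate is $g'(0)$.

Let $|\zeta|\le n^{-1/2}$ and $\rho=(1+1/n)^{1/2}$. Orthogonality gives $|\xi_l+\zeta\eta_l|\le\rho$, and therefore $x_l(\zeta)\in\rho\D(r)$. Let $m=\sigma(n)$. Multiplying $[x_1(\zeta),\dots,x_n(\zeta)]_\sigma$ on the right by $a\otimes1$ has the same effect as replacing the entry $x_m(\zeta)$ with $x_m(\zeta)(a\otimes1)$. The new entry has norm at most $\rho(rc+2)\le\rho\kappa$, so it lies in $\rho\kappa\D(r)$. Hence
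\[
|g(\zeta)|\le\kappa\rho^nM(r)/W\le\kappa e^{1/2}\le2\kappa.
\]
Cauchy's estimate on the disc of radius $n^{-1/2}$ gives $|g'(0)|\le2\kappa\sqrt n$.
\end{proof}

Comparing the two estimates produces a product functional.

\begin{theorem}\label{functional}
Let $Z$, $z$, $d$ and $J$ be as above. There exist $\phi\in A^*$ and $\psi\in B^*$ such that
\begin{itemize}
\item[(i)] $\phi(1)=1$ and $\psi(d)\ne0$,
\item[(ii)] $\phi(a)=0$ whenever $(a\otimes1)z=0$, and
\item[(iii)] $(\phi\otimes\psi)(J)=\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of all $\beta\in C^*$ which have the three properties in Lemma~\ref{basic} and satisfy $|\beta(1\otimes d)|\ge(200c)^{-1}$. This set is weak* compact. For $a\in A$ and $b,b'\in B$ put
\[
\Delta_{\beta,a}(b,b')=\beta(a\otimes b)\beta(1\otimes b')-\beta(a\otimes b')\beta(1\otimes b).
\]
This expression is weak* continuous in $\beta$, and it is an alternating bilinear form in $(b,b')$.

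\vspace{.05in}
\noindent\textit{Claim:} Given finite sets $A_0\subseteq A$, $B_0\subseteq B$ and $\delta>0$, there is $\beta\in\Sigma$ with $|\Delta_{\beta,a}(b,d)|\le\delta$ for all $a\in A_0$ and $b\in B_0$.

\vspace{.05in}
\noindent Let $F$ be the span of $B_0\cup\{d\}$, and fix a Hilbert space norm $|\cdot|\ge\|\cdot\|$ on $F$. For each $n\ge8$ construct $\xi_l$ and $\beta_l$ as above. For $b\in F$ write $b=b_l+b_l^\perp$, where $b_l$ is the orthogonal projection of $b$ onto $\bbC\xi_l$. The vectors $b_l$ and $d_l$ are linearly dependent, and so
\[
\Delta_{\beta_l,a}(b,d)=\Delta_{\beta_l,a}(b_l^\perp,d)+\Delta_{\beta_l,a}(b_l,d_l^\perp).
\]
The right side is a signed sum of four products. In each product one factor involves $b_l^\perp$ or $d_l^\perp$. We estimate the sum over $l$ of these factors by Lemma~\ref{small}, and the remaining factors by $\|\beta_l\|\le1$. This gives
\[
\sum_{l=1}^n|\Delta_{\beta_l,a}(b,d)|\le8\kappa\sqrt n\,\|a\|\,|b|\,|d|.
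\]
Hence the numbers $E_l=\sum_{a\in A_0}\sum_{b\in B_0}|\Delta_{\beta_l,a}(b,d)|$ satisfy $\sum_lE_l\le\Lambda\sqrt n$, where $\Lambda$ does not depend on $n$. By Lemma~\ref{large},
\[
\frac1n\sum_{l=1}^n\Big(|\beta_l(1\otimes d)|-n^{1/4}E_l\Big)\ge\frac1{144c}-\Lambda n^{-1/4}.
\]
For all large $n$ there is therefore an index $l$ with
\[
|\beta_l(1\otimes d)|-n^{1/4}E_l\ge(200c)^{-1}.
\]
For this index $\beta_l\in\Sigma$, and $E_l\le n^{-1/4}|\beta_l(1\otimes d)|\le cn^{-1/4}$. Taking $n$ large proves the claim.

\vspace{.05in}

By the claim and the compactness of $\Sigma$, there is $\beta\in\Sigma$ with
\[
\beta(a\otimes b)\beta(1\otimes d)=\beta(a\otimes d)\beta(1\otimes b),\qquad a\in A,\ b\in B.
\]
Define $\phi(a)=\beta(a\otimes d)/\beta(1\otimes d)$ and $\psi(b)=\beta(1\otimes b)$. Then $\beta$ and $\phi\otimes\psi$ agree on $A\odot B$, and hence on $C$. All three conclusions follow from the definition of $\Sigma$.
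\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ and $B$ be unital Banach algebras and let $\alpha$ be an admissible norm on $A\odot B$. If $P\subseteq A$ and $Q\subseteq B$ are primitive ideals, then $\K(P,Q)$ is a primitive ideal of $A\otimes_\alpha B$.
\end{theorem}

\begin{proof}
Choose maximal left ideals $\fm\subseteq A$ and $\fn\subseteq B$ so that $P$ and $Q$ are the annihilators of $A/\fm$ and $B/\fn$. The left ideal $\K(\fm,\fn)$ contains $\fm\otimes1$, $1\otimes\fn$ and $\K(P,Q)$. By the Hahn--Banach theorem it does not contain $1\otimes1$, so it lies in a maximal left ideal $L$ of $C$.

Let $Z=C/L$ and $z=1+L$. Since $L$ contains no invertible element, $\|z\|=1$. The annihilator $J$ of $Z$ is primitive. It is the largest two-sided ideal contained in $L$, and so $\K(P,Q)\subseteq J$. We will show that equality holds.

Suppose that $u\in J\setminus\K(P,Q)$. Then $R_\omega(u)\notin Q$ for some $\omega\in P^\perp$. By (\ref{trans}) there are $b,b'\in B$ with $1-bR_\omega(u)b'\in\fn$. Put
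\[
v=(1\otimes b)u(1\otimes b')\in J,\qquad d=R_\omega(v)=bR_\omega(u)b'.
\]
As $1\otimes\fn\subseteq L$, we have $(1\otimes d)z=z$. Let $\phi$ and $\psi$ be given by Theorem~\ref{functional}. Since $\fm\otimes1\subseteq L$, the functional $\phi$ vanishes on $\fm$.

Consider the slice $x=L_\psi(v)\in A$. For all $a,a'\in A$ we have
\[
\phi(axa')=(\phi\otimes\psi)\big((a\otimes1)v(a'\otimes1)\big)=0,
\]
because $J$ is an ideal. Thus $\phi(1-axa')=1$, and so $1-axa'$ never belongs to $\fm$. By (\ref{trans}) we conclude that $x\in P$. But then
\[
\psi(d)=(\omega\otimes\psi)(v)=\omega(x)=0,
\]
which contradicts Theorem~\ref{functional}(i). Hence $\K(P,Q)=J$.
\end{proof}

\begin{corollary}\label{radical}
If $A$ and $B$ are unital Banach algebras and $\alpha$ is admissible, then
\[
\Rad(A\otimes_\alpha B)\subseteq\K(\Rad A,\Rad B).
\]
\end{corollary}

\begin{proof}
Let $u\in\Rad(A\otimes_\alpha B)$. By Theorem~\ref{main}, $u\in\K(P,Q)$ for all primitive $P$ and $Q$. Fix $Q$ and $\psi\in Q^\perp$. Then $L_\psi(u)$ lies in every $P$, and hence in $\Rad A$.

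Now let $\phi\in(\Rad A)^\perp$. We have just seen that $\psi(R_\phi(u))=\phi(L_\psi(u))=0$ for all $\psi\in Q^\perp$, so $R_\phi(u)\in Q$. Since $Q$ was arbitrary, $R_\phi(u)\in\Rad B$. This says that $u\in\K(\Rad A,\Rad B)$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not cover the spatial tensor product of operator algebras. Indeed, the flip $u=\sum e_{ij}\otimes e_{ji}\in M_k\odot M_k$ is unitary, while $[u,u]_\sigma=ku$ for the transposition $\sigma$. We do not know whether the theorem holds for that norm. We also make no claim about the reverse inclusion in Corollary~\ref{radical}, which belongs to the theory of tensor radicals \cite{ST}.
\end{remark}

\section{Special cases and applications}

For the norms of Example~\ref{standard}, the algebras need not have identities. We use the following standard facts \cite[Chapter 4]{Pal}. If $I$ is an ideal of an algebra $D$, then $\Rad I=I\cap\Rad D$. Moreover $P\mapsto P\cap I$ is a bijection from the primitive ideals of $D$ not containing $I$ onto the primitive ideals of $I$.

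\begin{theorem}\label{nonunital}
Let $A$, $B$ and $\alpha$ be as in any of the three cases of Example~\ref{standard}, with $A$ and $B$ not necessarily unital. Then $\K(P,Q)$ is a primitive ideal of $A\otimes_\alpha B$ for all primitive ideals $P\subseteq A$ and $Q\subseteq B$, and
\[
\Rad(A\otimes_\alpha B)\subseteq\K(\Rad A,\Rad B).
\]
\end{theorem}

\begin{proof}
Adjoin new identities to obtain algebras $A^\sharp$ and $B^\sharp$ of the same kind. The natural projections onto $A$ and $B$ are bounded, and they are completely bounded in cases (b) and (c). Hence $A\otimes_\alpha B$ is isomorphic to the closure $I$ of $A\odot B$ in $A^\sharp\otimes_\alpha B^\sharp$, which is an ideal.

Let $P^\sharp\subseteq A^\sharp$ and $Q^\sharp\subseteq B^\sharp$ be the primitive ideals with $P^\sharp\cap A=P$ and $Q^\sharp\cap B=Q$. The injection $A/P\to A^\sharp/P^\sharp$ has closed range, because $A+P^\sharp$ is either $A$ or $A^\sharp$. So every bounded functional on $A$ that vanishes on $P$ extends to one on $A^\sharp$ that vanishes on $P^\sharp$. The same holds for $Q$, and therefore
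\[
\K(P^\sharp,Q^\sharp)\cap I=\K(P,Q).
\]
This ideal is proper in $I$, since it omits $a\otimes b$ for $a\notin P$ and $b\notin Q$. It is thus primitive by Theorem~\ref{main}. The second assertion follows by intersecting the inclusion of Corollary~\ref{radical} with $I$, since $\Rad A^\sharp=\Rad A$ and $\Rad B^\sharp=\Rad B$.
\end{proof}

This answers the question posed in the introduction.

\begin{corollary}\label{permanence}
In the setting of Theorem~\ref{nonunital}, assume that $\alpha$ is faithful. If $A$ and $B$ are semisimple, then so is $A\otimes_\alpha B$. If $A$ and $B$ are primitive, then so is $A\otimes_\alpha B$. In particular, both conclusions hold for
\begin{itemize}
\item[(i)] $A\otimes_\gamma B$, if $A$ or $B$ has the approximation property,
\item[(ii)] $A\widehat\otimes B$, if $A$ and $B$ are completely contractive Banach algebras and one of them has the operator space approximation property, and
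\item[(iii)] $A\otimes_hB$, for arbitrary operator algebras $A$ and $B$.
\end{itemize}
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem~\ref{nonunital}, since $\K(0,0)=\{0\}$. In case (i) the map $A\otimes_\gamma B\to A\otimes_\eps B$ is injective \cite[Chapter 4]{Ryan}. In case (ii) the natural map into the spatial tensor product is injective \cite[Section 11.2]{ER}. The same is true in case (iii): it holds for $\mathrm{C}^*$-algebras \cite{ASS}, and both norms respect subspaces \cite{ER}. Product functionals separate the points of the spatial tensor product, so $\alpha$ is faithful in all three cases.
\end{proof}

When the factors have radicals, the approximation property is needed only for a semisimple quotient.

\begin{corollary}
Let $A$ and $B$ be Banach algebras such that $A/\Rad A$ or $B/\Rad B$ has the approximation property. Then
\[
\Rad(A\otimes_\gamma B)\subseteq\overline{(\Rad A)\odot B+A\odot(\Rad B)}.
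\]
Equality holds if $\Rad A$ and $\Rad B$ are nilpotent.
\end{corollary}

\begin{proof}
The right side is the kernel of the quotient map of $A\otimes_\gamma B$ onto $(A/\Rad A)\otimes_\gamma(B/\Rad B)$. By the approximation hypothesis this kernel is $\K(\Rad A,\Rad B)$, and Theorem~\ref{nonunital} applies. If the two radicals are nilpotent, then the closures of $(\Rad A)\odot B$ and $A\odot(\Rad B)$ are nilpotent ideals. They are therefore contained in $\Rad(A\otimes_\gamma B)$.
\end{proof}

The generalized group algebras of \cite{Lau1} are covered without any restriction on the group or on the Banach space structure of the coefficients.

\begin{corollary}
If $G$ is a locally compact group and $A$ is a semisimple Banach algebra, then the convolution algebra $L^1(G,A)$ is semisimple.
\end{corollary}

\begin{proof}
We have $L^1(G,A)=L^1(G)\otimes_\gamma A$. The algebra $L^1(G)$ is semisimple and has the approximation property.
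\end{proof}

We close by examining the role of faithfulness. Let $E$ be a Banach space without the approximation property. By Grothendieck's criterion \cite[Chapter 4]{Ryan}, there is a non-zero element
\[
w=\sum_i x_i\otimes f_i\in E\otimes_\gamma E^*,\qquad\sum_i\|x_i\|\|f_i\|<\infty,
\]
on which every product functional vanishes. The first example is a standard use of such an element. It shows that faithfulness cannot be omitted from Corollary~\ref{permanence}.

\begin{example}
Let $A$ and $B$ be the primitive algebras of all bounded operators on $E$ and $E^*$. Fix non-zero $g\in E^*$ and $h\in E^{**}$, and put
\[
a_i=g(\cdot)x_i,\qquad b_i=h(\cdot)f_i,\qquad u=\sum_i a_i\otimes b_i\in A\otimes_\gamma B.
\]
If $g(x)=h(f)=1$, then evaluating the two legs of $u$ at $x$ and $f$ returns $w$. Hence $u\ne0$. For $a\in A$ and $b\in B$,
\[
u(a\otimes b)u=\Big(\sum_j g(ax_j)h(bf_j)\Big)u=0.
\]
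So $u$ generates an ideal with square zero, and $A\otimes_\gamma B$ is not semisimple.
\end{example}

The second example shows that the converse half of Tomiyama's theorem does need commutativity.

\begin{example}
Let $A$ and $B$ be the tensor algebras of $E$ and $E^*$. Thus $A$ is the $\ell^1$-sum of the projective tensor powers $E^{\otimes m}$, $m\ge0$, with concatenation as product, and similarly for $B$. Then $A\otimes_\gamma B$ is the $\ell^1$-sum of the spaces $E^{\otimes m}\otimes_\gamma(E^*)^{\otimes k}$.

The gauge action of $\bbT^2$ on $A\otimes_\gamma B$ preserves the radical. Integrating against characters, we see that the radical contains the homogeneous components of each of its elements. If $v$ is homogeneous, then $v^j$ is obtained from $v^{\otimes j}$ by permuting tensor factors, and so $\|v^j\|=\|v\|^j$. Hence no non-zero homogeneous element is quasinilpotent, and $A\otimes_\gamma B$ is semisimple. The same argument shows that $A$ and $B$ are semisimple. Nevertheless $w$, regarded as an element of degree $(1,1)$, is a non-zero element of $\K(0,0)$.
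\end{example}

\end{document}
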